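\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TM}{\mathcal{T}^{c}_{\R\mathbb{P}^n}(M)}
\DeclareMathOperator{\tr}{tr}

\title{Tropical length spectra from characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alessandrini proved that the boundary points of the space of convex projective structures on a closed manifold are length spectra of actions on a tropical projective space, made of lattices over a field of Hahn series. We give a short proof of this theorem, over the same field. Eigenvalues are replaced by the coefficients of the characteristic polynomial. Then only polynomials have to be carried to the limit, and the Cayley--Hamilton theorem gives an explicit lattice of minimal displacement. The proof applies to every closed semi-algebraic set of characters of a finitely generated group.
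\end{abstract}

\section{Introduction}

Consider a closed oriented $n$-manifold $M$ whose fundamental group is Gromov-hyperbolic, torsion-free and virtually centerless. The marked convex projective structures on $M$ form a space $\TM$, whose dimension we call $r$. Each structure assigns a Hilbert length to every element of $\pi_1(M)$.

In \cite{A2}, building on Benoist's work on divisible convex sets, Alessandrini realized $\TM$ as a closed semi-algebraic set of characters, and compactified it by adding the limits of rescaled length functions. The main theorem of \cite{A3} interprets these limits. It says that every point of the cone over the boundary is the length spectrum of an action of $\pi_1(M)$ on the tropical projective space $FP^n(\F)$, where $\F=\R((t^{\R^r}))$. This extends the description of the boundary of Teichm\"uller space by actions on real trees, due to Morgan and Shalen \cite{MS84}. The purpose of this paper is to prove Alessandrini's theorem more simply.

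The original proof has two parts. The first, in \cite[subsec.~3.3]{A2}, produces a point over $\F$ with prescribed valuations for a family of semi-algebraic functions, here the ratios of extreme eigenvalues. The second, in \cite{A3}, identifies these valuations with translation lengths. It uses simultaneous bases for pairs of lattices, the Jordan form over $\F[i]$, and a descent to $\F$. Later proofs of statements of this kind work for all semisimple groups, and use more geometry. Parreau \cite{Pa12} proves that translation vectors pass to asymptotic cones of symmetric spaces. Burger, Iozzi, Parreau and Pozzetti \cite{BIPP}, following Brumfiel \cite{Bru88}, use the real spectrum, Jordan projections and CAT(0) geometry. Flamm and Parreau \cite{FP25} study limits of the Hilbert geometries themselves.

We keep the division in two parts, but we remove the eigenvalues before passing to the limit. If $c_j(A)$ are the coefficients of the characteristic polynomial of $A$, the quantity
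$$\mu(A)=\max_j |c_j(A)|^{1/j}$$
serves for both parts. Over $\R$ it is the spectral radius up to a bounded factor. So we only have to follow polynomials in finitely many traces, with no need for semi-algebraic functions or for well-chosen representatives of conjugacy classes. Over $\F$, the commuting matrices $A/\mu(A)$ and $A^{-1}/\mu(A^{-1})$ have integral characteristic polynomials. By Cayley--Hamilton they preserve a common lattice, and this lattice has minimal displacement. No normal form and no property of buildings is involved.

The tools are classical; what we contribute is the shorter route. The field of limits is Robinson's \cite{Ro73}, and it is applied to representations in \cite{Pa12,BIPP}. An ultrafilter is also used in \cite{A2}. The embedding in $\F$ is a case of the theorems of Hahn \cite{Ha07} and Kaplansky \cite{Ka42}. We prove it in full, by the standard method (compare \cite{Ku19}). The minimizing lattice is a finite, two-sided version of the adapted norm of Rota and Strang \cite{RS60}, whose ultrametric theory is in \cite{Br21}. When all eigenvalues are units it is the familiar lattice preserved by an integral matrix with integral inverse, as in \cite[prop.~4.6]{Py26}.

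The paper is organized as follows. Section \ref{sec:def} defines $\F$ and $FP^n(\F)$, and lists the textbook results that we use. In section \ref{sec:fields} we turn real sequences into Hahn series. In section \ref{sec:trop} we compute translation lengths and prove the theorem, together with its converse. We end with explicit formulas for the contraction of $FP^n(\F)$ and for the equivariant map that accompany the theorem in \cite{A3}.

\section{First definitions}\label{sec:def}

\subsection{Fields and semi-algebraic sets}

A \textbf{tropicalization map} on a field $K$ is the negative of a real valuation, that is, a map $\tau:K\to\R\cup\{-\infty\}$ such that
$$\tau(a)=-\infty\Leftrightarrow a=0,\qquad \tau(ab)=\tau(a)+\tau(b),\qquad \tau(a+b)\le\max(\tau(a),\tau(b)).$$
It is \textbf{trivial} if it vanishes on $K^*$. If $K$ is ordered, $\tau$ is \textbf{compatible} with the order if $|a|\le|b|$ implies $\tau(a)\le\tau(b)$.

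Let $r\ge1$, and order $\R^r$ lexicographically. The field $\F=\R((t^{\R^r}))$ of \textbf{Hahn series} consists of the sums $a=\sum_{g\in\R^r}a_gt^g$ with real coefficients and well-ordered support. The least exponent occurring in $a$ is denoted by $v(a)$, and the sign of $a$ is the sign of $a_{v(a)}$. We let $\tau(a)$ be the first coordinate of $-v(a)$. This is a surjective compatible tropicalization map. The field $\F$ is real closed, because $\F[i]$ is algebraically closed \cite{ML39}.

We use the following facts from \cite{BCR}.
\begin{enumerate}
\item[(F1)] An order-preserving embedding of an ordered field in a real closed field extends to its real closure (sec.~1.3).
\item[(F2)] A closed semi-algebraic subset of $\R^m$ is a finite union of sets of the form $\{Q_1\ge0,\dots,Q_s\ge0\}$, where the $Q_i$ are polynomials (thm.~2.7.2).
\item[(F3)] The dimension of a semi-algebraic set is the Krull dimension of its ring of polynomial functions (sec.~2.8).
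\item[(F4)] (Tarski--Seidenberg.) A first-order statement about ordered fields, with real parameters, holds in $\R$ if and only if it holds in $\F$ (sec.~5.2). In particular, all the formulas defining a semi-algebraic set $V\subset\R^m$ define the same set $V_\F\subset\F^m$.
\end{enumerate}

\subsection{The tropical projective space}

Put $N=n+1$ and $\OO=\{a\in\F\mid\tau(a)\le0\}$. A \textbf{lattice} is a finitely generated $\OO$-submodule of $\F^N$ that spans $\F^N$. Every lattice is generated by a basis of $\F^N$: dividing a linear relation among generators by a coefficient with largest $\tau$ shows that one generator is redundant. The tropical operations on lattices are
$$L\oplus L'=L+L',\qquad a\odot L=\alpha L\quad\text{for $a\in\R$ and any $\alpha\in\F$ with }\tau(\alpha)=a.$$
The \textbf{tropical projective space} $FP^n(\F)$ is the set of classes $[L]$ of lattices up to scalars. The group $GL_N(\F)$ preserves both operations, so it acts on $FP^n(\F)$ by tropical projective maps. Put
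$$\delta(L,L')=\min\{a\in\R\mid L'\subset a\odot L\},\qquad d([L],[L'])=\delta(L,L')+\delta(L',L).$$
The minimum exists: it is the largest value of $\tau$ on the coordinates of generators of $L'$ in a basis of $L$. The function $\delta$ is $GL_N(\F)$-invariant, vanishes on the diagonal, and satisfies the triangle inequality and $\delta(a\odot L,b\odot L')=\delta(L,L')+b-a$. If $d([L],[L'])=0$, then $L'\subset\delta(L,L')\odot L\subset L'$. Hence $d$ is an invariant metric. It is a projective form of the metric of Goldman and Iwahori \cite{GI63}.

It is also the metric of \cite{A3}. There the distance between two distinct points $[L]$ and $[L']$ is the length of the interval of those $a\in\R$ for which $L_a=L\oplus(a\odot L')$ represents neither of them. Put $a_0=-\delta(L,L')$ and $a_1=\delta(L',L)$. Then $L_a=L$ for $a\le a_0$, and $L_a=a\odot L'$ for $a\ge a_1$. For $a_0<a<a_1$, the inclusions
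$$L\subset L_a\subset(a-a_0)\odot L,\qquad a\odot L'\subset L_a\subset a_1\odot L'$$
put $[L_a]$ at distance less than $a_1-a_0=d([L],[L'])$ from both points, so it equals neither. The interval is therefore $(a_0,a_1)$, as required.

\section{From real sequences to Hahn series}\label{sec:fields}

\subsection{Robinson's field}\label{sub:rob}

Fix positive numbers $s_k\to\infty$ and a non-principal ultrafilter $\omega$ on $\mathbb N$. The words ``almost all $k$'' refer to $\omega$. For a real sequence $a=(a_k)$ put
$$\nu(a)=\lim_\omega\frac{\log|a_k|}{s_k}\in[-\infty,+\infty].$$
The sequences with $\nu<+\infty$ form a ring, on which $\nu(ab)=\nu(a)+\nu(b)$ and $\nu(a+b)\le\max(\nu(a),\nu(b))$. Let $\R_\omega$ be its quotient by the ideal $\{\nu=-\infty\}$.

If $\nu(a)$ is finite, then $1/a_k$ is defined for almost all $k$ and gives an inverse of $a$. Moreover $a_k$ has a constant sign for almost all $k$, and adding an element of the ideal does not change this sign. Thus $\R_\omega$ is an ordered field containing $\R$, and $\nu$ is a compatible tropicalization map on it. If $a_k\ge0$ for almost all $k$, then $a\ge0$ in $\R_\omega$.

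\subsection{The embedding}

\begin{lemma}[Hahn, Kaplansky]\label{lem:embed}
Let $K\supset\R$ be an ordered field of transcendence degree at most $r$, with a non-trivial compatible tropicalization map $\nu$. There is an order-preserving embedding $\iota:K\to\F$, fixing $\R$, such that $\tau\circ\iota=\nu$.
\end{lemma}

\begin{proof}
Let $R$ be the real closure of $K$, and let $v:R^*\to G$ be its natural valuation: $v(a)\ge v(b)$ means that $|a|\le c|b|$ for some real $c$. The multiplicative group $R_{>0}$ is a $\Q$-vector space. Hence so is $G$, and $v$ has a linear section $g\mapsto m_g\in R_{>0}$. A finite sum $\sum c_gm_g$ with non-zero real coefficients has the sign of the coefficient with least $g$. In particular the $m_g$, for $g$ in a basis of $G$, are algebraically independent over $\R$. So $\dim_\Q G\le r$.

\emph{The exponents.} By compatibility, $h(v(a))=-\nu(a)$ defines a non-zero weakly increasing homomorphism $h:v(K^*)\to\R$. Every $v(a)\in G$ has a positive multiple in $v(K^*)$, since two terms of an equation for $a$ over $K$ must have the same valuation. So $h$ extends to a weakly increasing linear form on $G$.

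Any such non-zero form is the first coordinate of an ordered embedding $G\to\R^r$, by induction on $r$. This is clear if $\ker h=0$. Otherwise $\ker h$ carries a form of the same kind, namely $g\mapsto\inf\{q\in\Q\mid g\le qu\}$, where $u$ is the largest element of a basis of positive vectors. So $\ker h$ embeds in $\R^{r-1}$. Extend this embedding to a linear map $h':G\to\R^{r-1}$, and take $(h,h')$. From now on $G\subset\R^r$.

\emph{The series.} The map $\sum c_gm_g\mapsto\sum c_gt^g$ on finite sums is an order-preserving ring embedding. By Zorn's lemma it has a maximal extension to an order-preserving embedding $\iota:E\to\F$ of a subfield $E\subset R$. By (F1), $E$ is real closed. The map $\iota$ preserves $v$, since $v(e)=g$ means that $|e|/m_g$ lies between two positive reals. It is therefore enough to prove that $E=R$.

Suppose that $a\in R\setminus E$, and put $g_e=v(a-e)$ for $e\in E$. Any two series $\iota(e),\iota(e')$ agree at the exponents below $\min(g_e,g_{e'})$. So their truncations, $\iota(e)$ being cut off below $g_e$, are initial segments of one another. Their union is a series $b\in\F$ with
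$$v(b-\iota(e))\ge g_e\qquad\text{for all }e\in E.$$
Given $e$, let $c$ be the real number infinitely close to $(a-e)/m_{g_e}$, and put $e'=e+cm_{g_e}\in E$. Then $g_{e'}>g_e=v(e'-e)$. Hence both
$$a-e=(e'-e)+(a-e')\qquad\text{and}\qquad b-\iota(e)=\iota(e'-e)+(b-\iota(e'))$$
have the sign of $e'-e$. Every monic polynomial over $E$ is a product of factors $X-e$ and of positive definite quadratics, so its sign at $a$ is the sign of its image at $b$. Thus $a\mapsto b$ extends $\iota$ to $E(a)$, contradicting maximality.
\end{proof}

\section{Tropicalization of characters}\label{sec:trop}

\subsection{Length spectra}

Write the characteristic polynomial of an $N\times N$ matrix $A$ as
$$X^N+c_1(A)X^{N-1}+\dots+c_N(A).$$
For $A\in GL_N(\F)$ we define the \textbf{translation length} $l(A)$ and a real number $\sigma(A)$ by
$$l(A)=\inf_{x\in FP^n(\F)}d(x,Ax),\qquad \sigma(A)=\max_{1\le j\le N}\frac{\tau(c_j(A))}{j}.$$
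The \textbf{length spectrum} of the action given by $\rho:\Gamma\to GL_N(\F)$ is the family $(l(\rho(\gamma)))_{\gamma\in\Gamma}$.

\begin{proposition}\label{prop:length}
We have $l(A)=\sigma(A)+\sigma(A^{-1})$, and the infimum is attained.
\end{proposition}

\begin{proof}
For every lattice $L$ we have $d([L],[AL])=\delta(L,AL)+\delta(L,A^{-1}L)$. In a basis of $L$, the entries of $A$ satisfy $\tau\le\delta(L,AL)$, and $c_j(A)$ is a signed sum of products of $j$ entries. Hence $\sigma(A)\le\delta(L,AL)$, and likewise $\sigma(A^{-1})\le\delta(L,A^{-1}L)$.

To obtain equality, choose $\alpha,\beta\in\F$ with $\tau(\alpha)=\sigma(A)$ and $\tau(\beta)=\sigma(A^{-1})$. The matrices $B=A/\alpha$ and $C=A^{-1}/\beta$ commute, and their characteristic polynomials have coefficients in $\OO$. By Cayley--Hamilton, the lattice
$$L=\sum_{0\le i,j<N}B^iC^j\OO^N$$
satisfies $BL\subset L$ and $CL\subset L$. This says that $\delta(L,AL)\le\sigma(A)$ and $\delta(L,A^{-1}L)\le\sigma(A^{-1})$.
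\end{proof}

The real counterpart is a classical bound for the roots of a polynomial. For $A\in GL_N(\R)$ let $\Lambda(A)$ be the spectral radius, and recall that $\mu(A)=\max_j|c_j(A)|^{1/j}$.

\begin{lemma}\label{lem:roots}
We have $\Lambda(A)/2\le\mu(A)\le N\Lambda(A)$.
\end{lemma}

\begin{proof}
If $|\lambda|>2\mu(A)$, then $|\sum_jc_j(A)\lambda^{-j}|\le\sum_{j=1}^N2^{-j}<1$, so $\lambda$ is not an eigenvalue. On the other hand $\pm c_j(A)$ is a sum of at most $N^j$ products of $j$ eigenvalues.
\end{proof}

\subsection{Boundary points}

We first recall how the boundary is defined. Let $\Gamma$ be a finitely generated group. Its representations in $SL_N$ are the tuples of matrices satisfying certain polynomial equations with integer coefficients, finitely many by Hilbert's basis theorem. By Procesi's theorem \cite{Pr76} there are $\gamma_1,\dots,\gamma_m\in\Gamma$ such that each function $\tr\rho(\gamma)$ of $\rho:\Gamma\to SL_N(\R)$ is a polynomial in the \textbf{character}
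$$\chi(\rho)=(\tr\rho(\gamma_1),\dots,\tr\rho(\gamma_m))\in\R^m.$$
Other generators of the algebra of traces give polynomially equivalent coordinates. By Newton's identities there are real polynomials $P_{\gamma,j}$ such that
\begin{equation}\label{eq:P}
c_j(\rho(\gamma))=P_{\gamma,j}(\chi(\rho)).
\end{equation}
By (F4), these identities also hold for representations in $SL_N(\F)$.

The \textbf{Hilbert length} of $A\in SL_N(\R)$ is
$$\ell(A)=\log\Lambda(A)+\log\Lambda(A^{-1})=\log|\lambda_1/\lambda_N|,$$
where $\lambda_1$ and $\lambda_N$ are eigenvalues of largest and smallest modulus. Let $V\subset\R^m$ be a set of characters of real representations. The \textbf{cone over the boundary} $C(\partial V)$ is the set of $x\in\R^\Gamma$ for which there are real representations $\rho_k$ with $\chi(\rho_k)\in V$, and positive numbers $s_k\to\infty$, such that
\begin{equation}\label{eq:cone}
x_\gamma=\lim_{k\to\infty}\frac{\ell(\rho_k(\gamma))}{s_k}\qquad\text{for all }\gamma\in\Gamma.
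\end{equation}
In \cite{A2} the cone is presented as an inverse limit of logarithmic limit sets, in the sense of \cite[subsec.~2.2]{A1}. This means that \eqref{eq:cone} is required on each finite subset of $\Gamma$ separately. As $\Gamma$ is countable, a diagonal choice shows that the two conditions agree.

\begin{theorem}\label{thm:main}
Let $V\subset\R^m$ be a closed semi-algebraic set of characters of representations $\Gamma\to SL_{n+1}(\R)$. Let $r\ge\max(1,\dim V)$ and $\F=\R((t^{\R^r}))$. Every $x\in C(\partial V)$ is the length spectrum of the action on $FP^n(\F)$ of a representation $\rho:\Gamma\to SL_{n+1}(\F)$ with $\chi(\rho)\in V_\F$.
\end{theorem}

\begin{proof}
Take $\rho_k$ and $s_k$ as in \eqref{eq:cone}, and form the field $\R_\omega$ of subsection \ref{sub:rob}. A matrix $A\in SL_N(\R)$ has $\Lambda(A^{-1})\ge1$, so $|\tr A|\le Ne^{\ell(A)}$. Hence each coordinate of the sequence $z_k=\chi(\rho_k)$ has $\nu<+\infty$, and the sequence defines a point $z\in\R_\omega^m$. By lemma \ref{lem:roots} and \eqref{eq:P},
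$$\log\Lambda(\rho_k(\gamma))=\max_j\frac{\log|P_{\gamma,j}(z_k)|}{j}+O(1).$$
Add the same formula for $\gamma^{-1}$, divide by $s_k$ and take the limit along $\omega$:
\begin{equation}\label{eq:x}
x_\gamma=\max_j\frac{\nu(P_{\gamma,j}(z))}{j}+\max_j\frac{\nu(P_{\gamma^{-1},j}(z))}{j}.
\end{equation}

Every polynomial vanishing on $V$ vanishes at $z$. So, by (F3), the field $K=\R(z)\subset\R_\omega$ has transcendence degree at most $r$. If $\nu$ is trivial on $K$, then $x=0$ by \eqref{eq:x}, and $\rho=\rho_1$ works by proposition \ref{prop:length}. Otherwise let $\iota:K\to\F$ be given by lemma \ref{lem:embed}.

By (F2), almost all the $z_k$ lie in a single subset $\{Q_1\ge0,\dots,Q_s\ge0\}$ of $V$. These inequalities pass to $z$ and then to $\iota(z)$, so $\iota(z)\in V_\F$. The statement that every point of $V$ is a character is first-order. By (F4) there is therefore $\rho:\Gamma\to SL_N(\F)$ with $\chi(\rho)=\iota(z)$. Now \eqref{eq:P} gives $\tau(c_j(\rho(\gamma)))=\nu(P_{\gamma,j}(z))$, and by \eqref{eq:x} and proposition \ref{prop:length}
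\[x_\gamma=\sigma(\rho(\gamma))+\sigma(\rho(\gamma)^{-1})=l(\rho(\gamma)).\qedhere\]
\end{proof}

The boundary of $\TM$ is defined by regarding this space as a closed semi-algebraic set of characters, and we need nothing else about convex projective structures. If its dimension is zero, the boundary is empty. Otherwise the choice $V=\TM$ gives the main theorem of \cite{A3}.

\begin{corollary}[Alessandrini]
Let $M$ be as in the introduction, $r=\dim\TM$ and $\F=\R((t^{\R^r}))$. For each $x\in C(\partial\TM)$, the group $\pi_1(M)$ has an action on $FP^n(\F)$ by tropical projective maps whose length spectrum is $x$.
\end{corollary}

The same formulas give the converse of theorem \ref{thm:main} (compare \cite[subsec.~3.3]{A2}).

\begin{proposition}
If $\rho:\Gamma\to SL_N(\F)$ has $\chi(\rho)\in V_\F$, its length spectrum $x$ lies in $C(\partial V)$.
\end{proposition}

\begin{proof}
The definition of $\mu$ makes sense over $\F$, and $w_\gamma(\rho)=\mu(\rho(\gamma))\mu(\rho(\gamma)^{-1})$ satisfies $\tau(w_\gamma(\rho))=x_\gamma$ by proposition \ref{prop:length}. Choose a positive $T\in\F$ with $\tau(T)=1$, and enumerate $\Gamma$. For each $k\ge1$ we have $\chi(\rho)\in V_\F$, $T>k$ and
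$$T^{\lfloor kx_\gamma\rfloor-1}<w_\gamma(\rho)^k<T^{\lfloor kx_\gamma\rfloor+1}\qquad\text{for the first $k$ elements }\gamma.$$
By (F4) this finite system has a real solution $(\rho_k,T_k)$. With $s_k=\log T_k$ we get $s_k^{-1}\log w_\gamma(\rho_k)\to x_\gamma$, and lemma \ref{lem:roots} gives \eqref{eq:cone}.
\end{proof}

\subsection{The equivariant map}

In \cite{A3} the space $FP^n(\F)$ is shown to be contractible, and an equivariant map to it is then obtained by homotopy theory. Both the contraction and the map can be written as tropical linear combinations. For related uses of these operations on buildings, see \cite{JSY,Hae21}.

We give the set of lattices the metric $D(L,L')=\max(\delta(L,L'),\delta(L',L))$. The inequality $D(L,L')\le\varepsilon$ means that $L'\subset\varepsilon\odot L$ and $L\subset\varepsilon\odot L'$. So $\oplus$ and $\odot$ are continuous. The projection $L\mapsto[L]$ is continuous because $d\le2D$. Fix a lattice $L_0$.

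\begin{proposition}
The space $FP^n(\F)$ is contractible. If $M$ is a closed connected manifold and $\rho:\pi_1(M)\to GL_N(\F)$ is a representation, there is a continuous equivariant map $f$ from the universal cover $\widetilde M$ to $FP^n(\F)$.
\end{proposition}

\begin{proof}
Lift each point $x$ to the lattice $L_x$ with $\delta(L_0,L_x)=0$. The triangle inequality gives $\delta(L_x,L_y)\ge0$ for all $x,y$, hence $D(L_x,L_y)\le d(x,y)$. So
$$H(x,s)=\bigl[L_x\oplus\bigl((-s\,\delta(L_x,L_0))\odot L_0\bigr)\bigr],\qquad 0\le s\le1,$$
is continuous. It satisfies $H(x,0)=[L_0]$ and $H(x,1)=x$.

Choose a continuous function $\varphi\ge0$ on $\widetilde M$ with compact support, positive at some point of every orbit, and put
$$f(p)=\Bigl[\ \bigoplus_{\gamma\,:\,\varphi(\gamma^{-1}p)>0}\bigl(\log\varphi(\gamma^{-1}p)\bigr)\odot\rho(\gamma)L_0\Bigr].$$
The sum is non-empty and locally finite, and reindexing it gives $f(\gamma p)=\rho(\gamma)f(p)$. As $q\to p$, a term that is present at $q$ but absent at $p$ has coefficient tending to $-\infty$, so it is eventually contained in one of the terms present at $p$. Those terms vary continuously, hence $f$ is continuous.
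\end{proof}

\end{document}
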